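# A short proof of the convergence of the adaptive biasing force algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ehrlacher, Lelièvre and Monmarché proved the almost sure convergence of the self-interacting adaptive biasing force algorithm with reweighted occupation measure. Their proof uses uniform Poincaré and Sobolev inequalities, ultracontractivity, Bakry–Émery calculus and higher-order elliptic estimates. We prove the full theorem with one geometric series, the compactness of the space of probability measures, and Itô's formula. The bias and the solution of the Poisson equation solve the same type of equation, and it is enough to know that its solution depends continuously on the data. Two complements give short proofs of the other two theorems of their paper.

## 1. The theorem

### Setting

Let $\mathbb T=\mathbb R/\mathbb Z$, and write $x=(q,z)\in\mathbb T^{D-d}\times\mathbb T^d=\mathbb T^D$. Functions of $z$ are also regarded as functions of $x$. "Zero mean" refers to Lebesgue measure. Convergence in $C^\infty$ means uniform convergence of every derivative. Let $\mathcal P$ be the set of probability measures on $\mathbb T^D$, with the weak topology.

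Fix $V\in C^\infty(\mathbb T^D)$ and $\beta>0$. The Gibbs probability measure, identified with its density, and the free energy are
$$
\mu(x)\propto e^{-\beta V(x)},\qquad A(z)=-\beta^{-1}\log\int e^{-\beta V(q,z)}\,dq .
$$
Fix a smooth kernel $K\ge0$ on $\mathbb T^d\times\mathbb T^d$ and a number $\lambda\ge0$, with $\lambda+\min K>0$. For $\nu\in\mathcal P$ and $f\in H^1(\mathbb T^d)$, put
$$
J_\nu(f)=\iint|\nabla_yV(q,y)-\nabla f(z)|^2K(y,z)\,dz\,\nu(dq,dy)+\lambda\int|\nabla f|^2\,dz .
$$
Let $a_\nu$ be the minimizer of $J_\nu$ on the space $H$ of zero-mean functions in $H^1(\mathbb T^d)$. We show below that it exists, is unique and is smooth.

Fix an update period $T>0$ and a starting point $X_0$, and let $t_k=kT$. With $B$ a standard Brownian motion, the algorithm is
$$
dX_t=-\nabla(V-A_t)(X_t)\,dt+\sqrt{2/\beta}\,dB_t,
$$
$$
\tau_t=\int_0^te^{-\beta A_s(X_s)}\,ds,\qquad
\nu_t=\frac1{\tau_t}\int_0^te^{-\beta A_s(X_s)}\,\delta_{X_s}\,ds,
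$$
where $A_t=0$ on $[0,t_1)$ and $A_t=a_{\nu_{t_k}}$ on $[t_k,t_{k+1})$ for $k\ge1$. Put $A_*=a_\mu$.

**Theorem 1.** *Almost surely, as $t\to\infty$, $\nu_t\to\mu$ weakly and $A_t\to A_*$ in $C^\infty$. In particular $\|\nabla A_t-\nabla A_*\|_\infty\to0$. Moreover,*
$$
\int|\nabla A-\nabla A_*|^2(z)\Big(\lambda+\int K(y,z)\,\mu(dq,dy)\Big)dz
\le\|\nabla^2A\|_\infty^2\,m_K+\lambda\int|\nabla A|^2\,dz, \tag{1}
$$
*where $m_K=\sup_y\int|y-z|^2K(y,z)\,dz$ and $|y-z|$ is the distance on the torus.*

This contains the main theorem of Ehrlacher, Lelièvre and Monmarché [ELM, Theorem 2]. Statement numbers and comparisons refer to the arXiv version of that paper. They also assume that $D\ge3$ and that $K$ is symmetric and normalized. Their version of (1) has factors $4$ and $2$ on the right and no $\lambda$ on the left.

The statement in [ELM] omits the square on $\|\nabla^2A\|_\infty$. This is a misprint: their proof produces the square, and the bound is false without it. For example, take $d=1$, $K=1$, $\lambda=0$ and $V=\cos 2\pi z$. Then $A=V$ and $A_*=0$, so the left side is $2\pi^2$, whereas $4\|\nabla^2A\|_\infty m_K=4\pi^2/3$.

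### Previous work

The only earlier proof I know is that of [ELM]. It follows the work of Benaïm, Ledoux and Raimond [BLR] on self-interacting diffusions, and of Benaïm and Bréhier [BB] on adaptive biasing potentials. Benaïm, Bréhier and Monmarché [BBM] treat a different algorithm, without reweighting.

The proof in [ELM] uses a Poisson equation to write the error as a martingale plus a remainder. It controls these terms through:

- uniform bounds on the derivatives of the bias, by elliptic regularity and an induction on energy estimates (Lemma 6);
- uniform Poincaré and Sobolev inequalities for time-changed generators (Lemma 8);
- exponential decay, ultracontractivity and a Bakry–Émery gradient bound for their semigroups (Lemma 9);
- uniform bounds and perturbation bounds for the Poisson equation (Lemmas 10 and 11);
- two more inductions on energy estimates, for the increments and for the limit of the bias (Lemma 12 and the proof of Theorem 2).

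### What is new

The contribution is the proof. I keep the martingale decomposition, which is standard for adaptive algorithms [AM, BB, LV], and replace the whole list above by one qualitative statement, Lemma 2.

Applied twice, this lemma shows that the solution of the Poisson equation is a continuous function of $\nu$. Since $\mathcal P$ is compact, that function is bounded and uniformly continuous, which is all the decomposition needs. No ergodic theorem, mixing bound or semigroup appears. Compactness of the parameter set is a familiar source of uniformity in adaptive Monte Carlo [RR]; here it is applied directly to the solution of the Poisson equation.

The proof of Theorem 1 occupies Sections 2 and 3. It takes for granted only the following textbook facts:

- the Fourier description of $H^m(\mathbb T^n)$, including the continuous embedding $H^m\subset C^r$ for $m>r+n/2$;
- the compactness of $\mathcal P$;
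- the well-posedness of SDEs with Lipschitz coefficients, Itô's formula and Doob's $L^2$ inequality.

The estimates in [ELM] also yield their theorem on the asymptotic variance. To show that nothing is lost, Section 4 recovers it with one further elementary lemma. Section 5 treats their theorem on tensor approximation. Neither section is used for Theorem 1.

## 2. One lemma

**Lemma 2.** *Let $w,g\in C^\infty(\mathbb T^n)$, with $w>0$ and $\int g=0$. The equation*
$$
\operatorname{div}(w\nabla u)=g
$$
*has a unique smooth zero-mean solution $u=S(w,g)$. The map $S$ is continuous for the $C^\infty$ topologies.*

The lemma is classical. We prove it by expanding around the Laplacian, a device used in [Me, MS].

*Proof.* Continuity is a local property, and multiplying $w$ and $g$ by the same positive constant does not change the equation. So we may assume $0<w<1$. Put $\eta=1-w$, so that $\|\eta\|_\infty<1$. With $\Delta^{-1}$ the inverse Laplacian on zero-mean functions, the equation reads
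$$
u=\Delta^{-1}g+R_\eta u,\qquad R_\eta u=\Delta^{-1}\operatorname{div}(\eta\nabla u).
$$

Fix $m\ge0$. For $\varepsilon>0$, give the zero-mean subspace of $H^{m+1}$ the equivalent norm
$$
\|u\|_\varepsilon=\sum_{|\alpha|\le m}\frac{\varepsilon^{|\alpha|}}{\alpha!}\,\|\partial^\alpha\nabla u\|_{L^2}.
$$
The operator $\nabla\Delta^{-1}\operatorname{div}$ projects the $k$-th Fourier coefficient of a vector field orthogonally onto the span of $k$. Hence $\|\partial^\alpha\nabla R_\eta u\|_{L^2}\le\|\partial^\alpha(\eta\nabla u)\|_{L^2}$, and Leibniz's rule gives
$$
\|R_\eta u\|_\varepsilon\le\Big(\sum_{|\alpha|\le m}\frac{\varepsilon^{|\alpha|}}{\alpha!}\,\|\partial^\alpha\eta\|_\infty\Big)\|u\|_\varepsilon . \tag{2}
$$
As $\varepsilon\to0$, the factor in parentheses tends to $\|\eta\|_\infty$. Choose $\varepsilon$ so that it is less than $1$. The equation then has a unique zero-mean solution in $H^{m+1}$, namely
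$$
u=\sum_{j\ge0}R_\eta^{\,j}\,\Delta^{-1}g .
$$

By (2), the linear map $\eta\mapsto R_\eta$ is continuous in operator norm. So each term of the series is continuous in $(w,g)$, and the series converges uniformly near the given pair. Thus $u\in H^{m+1}$ depends continuously on $(w,g)$. By uniqueness, $u$ does not depend on $m$. Since $m$ is arbitrary, the Sobolev embedding finishes the proof. ∎

## 3. Proof of Theorem 1

**Step 1. The bias is a continuous function of the measure.** Put
$$
\theta_\nu(z)=\lambda+\int K(y,z)\,\nu(dq,dy)>0,\qquad
G_\nu(z)=\int\nabla_yV(q,y)\,K(y,z)\,\nu(dq,dy).
$$
When $\nu$ converges weakly, each derivative of these functions converges pointwise. It also converges uniformly, because its Lipschitz constant is bounded independently of $\nu$. By Lemma 2,
$$
a_\nu:=S(\theta_\nu,\operatorname{div}G_\nu)
$$
is therefore a continuous map from $\mathcal P$ to $C^\infty(\mathbb T^d)$.

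Expanding the square gives $J_\nu(f)=J_\nu(0)+\int(\theta_\nu|\nabla f|^2-2G_\nu\cdot\nabla f)$. Since $\theta_\nu\nabla a_\nu-G_\nu$ is divergence free, it follows that
$$
J_\nu(f)-J_\nu(a_\nu)=\int\theta_\nu\,|\nabla f-\nabla a_\nu|^2\qquad(f\in H^1). \tag{3}
$$
So $a_\nu$ is indeed the unique minimizer in $H$.

As $\mathcal P$ is compact, the set of possible biases $\mathcal A=\{0\}\cup\{a_\nu:\nu\in\mathcal P\}$ is bounded in every $C^r$. In particular the process is well defined, one update interval at a time.

**Step 2. The measure moves slowly.** There is a constant $c$ with $c^{-1}\le e^{-\beta a}\le c$ for all $a\in\mathcal A$. Hence $\tau_t\ge t/c$. For $k\ge2$, the measure $\nu_{t_k}$ is a convex combination of $\nu_{t_{k-1}}$ and another probability measure, the latter with weight $(\tau_{t_k}-\tau_{t_{k-1}})/\tau_{t_k}\le c^2/k$. Writing $\|\sigma\|_{TV}=\sup_{|f|\le1}|\sigma(f)|$, we get
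$$
\|\nu_{t_k}-\nu_{t_{k-1}}\|_{TV}\le 2c^2/k. \tag{4}
$$
Let $(\chi_j)_{j\ge1}$ enumerate the Fourier sines and cosines on $\mathbb T^D$. We metrize $\mathcal P$ by $\sum_j2^{-j}|\nu(\chi_j)-\nu'(\chi_j)|$, which is at most $\|\nu-\nu'\|_{TV}$.

**Step 3. Convergence.** Fix $\varphi\in C^\infty(\mathbb T^D)$ with $\mu(\varphi)=0$. The generator of the diffusion with a fixed bias $a$ is
$$
L_au=\beta^{-1}\Delta u-\nabla(V-a)\cdot\nabla u
=\frac{\operatorname{div}(\mu e^{\beta a}\nabla u)}{\beta\mu e^{\beta a}} .
$$
Therefore
$$
\psi[a]:=S(\mu e^{\beta a},\,\beta\mu\varphi)\qquad\text{satisfies}\qquad L_a\psi[a]=e^{-\beta a}\varphi. \tag{5}
$$

By Step 1 and Lemma 2, the map $\nu\mapsto\psi[a_\nu]$ is continuous from the compact metric space $\mathcal P$ to $C^1(\mathbb T^D)$. It is thus bounded and uniformly continuous. Put $\psi_k=\psi[A_{t_k}]$. Using (4), we obtain
$$
\sup_k\|\psi_k\|_{C^1}\le C_\varphi,\qquad\|\psi_k-\psi_{k-1}\|_\infty\to0, \tag{6}
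$$
where $C_\varphi$ is deterministic.

Apply Itô's formula to $\psi_k(X_s)$ on each update interval, use (5), and sum. With $N=\lfloor t/T\rfloor$, this gives
$$
\tau_t\,\nu_t(\varphi)=U_t-M_t, \tag{7}
$$
where
$$
U_t=\psi_N(X_t)-\psi_0(X_0)-\sum_{k=1}^N(\psi_k-\psi_{k-1})(X_{t_k}),\qquad
M_t=\sqrt{2/\beta}\int_0^t\nabla\psi[A_s](X_s)\cdot dB_s .
$$

By (6) and Cesàro's lemma, $U_t/t\to0$. Also by (6), $M$ is a martingale with $\mathbb EM_t^2\le Ct$. Doob's inequality gives
$$
\mathbb E\sum_{j\ge0}4^{-j}\sup_{t\le2^j}M_t^2\le4C\sum_{j\ge0}2^{-j}<\infty,
$$
so $M_t/t\to0$ almost surely. Since $\tau_t\ge t/c$, we conclude that $\nu_t(\varphi)\to0$ almost surely.

Applying this to the countably many functions $\chi_j-\mu(\chi_j)$ shows that $\nu_t\to\mu$ almost surely. By Step 1, $A_t\to a_\mu=A_*$ in $C^\infty$.

**Step 4. The error bound.** Differentiating the definition of $A$ gives
$$
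\nabla A(y)\int\mu(q,y)\,dq=\int\nabla_yV(q,y)\,\mu(q,y)\,dq .
$$
Let $\widehat J\ge0$ be the functional $J_\mu$ with $\nabla_yV(q,y)$ replaced by $\nabla A(y)$. By the last identity, this replacement does not change $G_\mu$, so $\widehat J-J_\mu$ is constant. Now (3) yields
$$
\int\theta_\mu|\nabla A-\nabla A_*|^2=\widehat J(A)-\widehat J(A_*)\le\widehat J(A)\le\|\nabla^2A\|_\infty^2\,m_K+\lambda\int|\nabla A|^2,
$$
where the last step uses $|\nabla A(y)-\nabla A(z)|\le\|\nabla^2A\|_\infty|y-z|$. This is (1), and Theorem 1 is proved. ∎

## 4. Complement: the asymptotic variance

Let $\nu_t^*$ be the reweighted occupation measure of the process run with the fixed bias $A_t\equiv A_*$.

**Theorem 3** ([ELM, Theorem 3]). *There is a constant $C$ such that, for all $t>0$ and $\varphi\in C(\mathbb T^D)$,*
$$
t\,\mathbb E|\nu_t(\varphi)-\mu(\varphi)|^2\le C\|\varphi\|_\infty^2. \tag{8}
$$
*The left side converges as $t\to\infty$, and has the same limit when $\nu_t$ is replaced by $\nu_t^*$. For smooth $\varphi$ with $\mu(\varphi)=0$, this limit is*
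$$
\frac2\beta\,\mu\big(e^{\beta A_*}\big)\,\mu\big(e^{\beta A_*}|\nabla\psi[A_*]|^2\big).
$$

We need a quantitative form of (6). It comes from the next lemma, proved by the two-point maximum principle of Ishii and Lions [IL]. This method is the analytic form of reflection coupling; see [PP].

**Lemma 4.** *Let $u\in C^2(\mathbb T^n)$ have zero mean and satisfy $|\Delta u|\le b|\nabla u|+h$ pointwise, with constants $b,h\ge0$. Then $\|u\|_{C^1}\le C(n,b)\,h$.*

*Proof.* Let $\ell=\sqrt n/2$ be the diameter of $\mathbb T^n$, and fix $h_1>h$. Define $\omega$ on $[0,\infty)$ by
$$
\omega(0)=0,\qquad\omega'(r)=h_1e^{(b+1)(\ell-r)/2}.
$$
Regard $u$ as a periodic function on $\mathbb R^n$. Since $\omega$ is increasing, the function $u(x)-u(y)-\omega(|x-y|)$ attains its maximum over $\mathbb R^n\times\mathbb R^n$ at a pair with $r=|x-y|\le\ell$.

Suppose this maximum is positive. Then $r>0$, and with $e=(x-y)/r$ the first-order conditions give $\nabla u(x)=\nabla u(y)=\omega'(r)e$. The second derivatives in the direction $(e,-e)$, and in the directions $(v,v)$ with $v\perp e$, give
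$$
\partial_e^2u(x)-\partial_e^2u(y)\le4\omega''(r),\qquad\partial_v^2u(x)-\partial_v^2u(y)\le0 .
$$
Summing over an orthonormal basis containing $e$ and using the hypothesis,
$$
-2\big(b\,\omega'(r)+h\big)\le\Delta u(x)-\Delta u(y)\le4\omega''(r)=-2(b+1)\,\omega'(r).
$$
Thus $\omega'(r)\le h$, which contradicts $\omega'(r)\ge h_1$.

Hence $u(x)-u(y)\le\omega(|x-y|)\le\omega'(0)|x-y|$ for all $x,y$. Letting $h_1\downarrow h$ gives $\|\nabla u\|_\infty\le e^{(b+1)\ell/2}h$. Finally, $u$ vanishes somewhere, so $\|u\|_\infty\le\ell\|\nabla u\|_\infty$. ∎

*Proof of Theorem 3.* First let $\varphi$ be smooth, with $\mu(\varphi)=0$. Below, $C$ denotes deterministic constants independent of $t$, $k$ and $\varphi$.

*The bound.* For $\nu,\nu'\in\mathcal P$,
$$
\operatorname{div}\big(\theta_\nu\nabla(a_\nu-a_{\nu'})\big)=\operatorname{div}\big(G_\nu-G_{\nu'}-(\theta_\nu-\theta_{\nu'})\nabla a_{\nu'}\big).
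$$
The right side is bounded by $C\|\nu-\nu'\|_{TV}$, because $\mathcal A$ is bounded in $C^2$. The functions $1/\theta_\nu$ and $\nabla\theta_\nu$ are bounded uniformly in $\nu$. Dividing by $\theta_\nu$ and applying Lemma 4, we get $\|a_\nu-a_{\nu'}\|_{C^1}\le C\|\nu-\nu'\|_{TV}$. By (4),
$$
\|A_{t_k}-A_{t_{k-1}}\|_{C^1}\le C/k\qquad(k\ge1).
$$

Lemma 4 also gives $\|u\|_{C^1}\le C\|L_au\|_\infty$ for every $a\in\mathcal A$ and every smooth zero-mean $u$. Apply this first to (5), and then to the identity
$$
L_a\big(\psi[a]-\psi[a']\big)=(e^{-\beta a}-e^{-\beta a'})\varphi-\nabla(a-a')\cdot\nabla\psi[a'] .
$$
We obtain
$$
\|\psi_k\|_{C^1}\le C\|\varphi\|_\infty,\qquad\|\psi_k-\psi_{k-1}\|_\infty\le C\|\varphi\|_\infty/k .
$$
Consequently, in (7),
$$
|U_t|\le C\|\varphi\|_\infty\log(2+t),\qquad\langle M\rangle_t\le C\|\varphi\|_\infty^2\,t. \tag{9}
$$
Since $\tau_t\ge t/c$, this proves (8) for $t\ge1$. The case $t\le1$ is trivial. Centering and uniform approximation extend (8) to all continuous $\varphi$.

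*The limit.* By Theorem 1, almost surely, for every continuous $f$,
$$
\frac1{\tau_t}\int_0^tf(X_s)\,ds=\nu_t\big(fe^{\beta A_*}\big)+o(1)\longrightarrow\mu\big(fe^{\beta A_*}\big).
$$
By Lemma 2, also $\psi[A_s]\to\psi[A_*]$ in $C^1$. Taking $f=1$ and $f=|\nabla\psi[A_*]|^2$ gives
$$
\frac t{\tau_t}\to\kappa:=\mu\big(e^{\beta A_*}\big),\qquad
\frac{\langle M\rangle_t}{\tau_t}\to v:=\frac2\beta\,\mu\big(e^{\beta A_*}|\nabla\psi[A_*]|^2\big).
$$
By bounded convergence, $t/\tau_t\to\kappa$ in $L^4$ and $\mathbb EM_t^2/t=\mathbb E\langle M\rangle_t/t\to v/\kappa$. The Burkholder–Davis–Gundy inequality $\mathbb EM_t^4\le C\,\mathbb E\langle M\rangle_t^2$ shows that $M_t/\sqrt t$ is bounded in $L^4$. Hence, by (7), (9) and Hölder's inequality,
$$
\sqrt t\,\nu_t(\varphi)+\kappa\frac{M_t}{\sqrt t}
=\frac t{\tau_t}\,\frac{U_t}{\sqrt t}+\Big(\kappa-\frac t{\tau_t}\Big)\frac{M_t}{\sqrt t}\longrightarrow0\quad\text{in }L^2 .
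$$
So $t\,\mathbb E|\nu_t(\varphi)|^2\to\kappa v$, which is the stated value.

Step 3 and the argument above apply equally to $\nu_t^*$, with $\psi_k=\psi[A_*]$ for all $k$. They give the same bound and the same limit.

Finally, the seminorms $\varphi\mapsto\sqrt t\,\|\nu_t(\varphi)-\mu(\varphi)\|_{L^2}$, and their analogues for $\nu_t^*$, are Lipschitz on $C(\mathbb T^D)$ uniformly in $t$, by (8). Their convergence to a common limit therefore extends from smooth to continuous $\varphi$. ∎

## 5. Complement: the greedy tensor algorithm

For completeness we prove the remaining theorem of [ELM]. This section condenses a known method: Jones's argument for greedy algorithms [J], which also underlies the proofs in [CEL, ELM].

Fix $\nu\in\mathcal P$. For $1\le i\le d$, let $\Sigma_i\subset H$ be the set of products $r_1(z_1)\cdots r_d(z_d)$ with all $r_j\in H^1(\mathbb T)$ and $\int r_i=0$. Starting from $f_0\in H$, put $f_{n+1}=f_n+g_n$, where $g_n$ minimizes $J_\nu(f_n+g)$ over $g\in\Sigma_{i(n)}$ and $i(n)=1+(n\bmod d)$.

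**Theorem 5** ([ELM, Proposition 4 and Theorem 5]). *The minimizers $g_n$ exist, and for every choice of them $f_n\to a_\nu$ in $H^1$.*

*Proof.* Give $H$ the equivalent Hilbert norm $\|f\|^2=\int\theta_\nu|\nabla f|^2$. By (3), the minimizers are the points of $\Sigma_{i(n)}$ nearest to $e_n=a_\nu-f_n$.

*Existence.* It suffices to show that $\Sigma_i$ is weakly closed. Let $\phi_0=1,\phi_1,\phi_2,\dots$ be the real Fourier basis of $L^2(\mathbb T)$. For $g\in H$, let $\hat g(k)$ be its coefficient on $\phi_{k_1}\otimes\dots\otimes\phi_{k_d}$. If $g\in\Sigma_i$, then $\hat g(k)=0$ whenever $k_i=0$, and
$$
\hat g(k)\,\hat g(l)^{d-1}=\prod_{j=1}^d\hat g(l_1,\dots,l_{j-1},k_j,l_{j+1},\dots,l_d)\qquad\text{for all }k,l .
$$
Conversely, suppose a nonzero $g\in H$ satisfies these conditions, and fix $l$ with $\hat g(l)\ne0$. The identity then factors $g$ into functions in $H^1(\mathbb T)$, the $i$-th having zero mean. So the conditions characterize $\Sigma_i$, and they pass to weak limits.

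*Convergence.* Each $\Sigma_i$ is closed under multiplication by real numbers. Comparing $g_n$ with its own multiples gives $e_{n+1}\perp g_n$, and hence
$$
\|e_n\|^2-\|e_{n+1}\|^2=\|g_n\|^2,\qquad\sum_n\|g_n\|^2\le\|e_0\|^2 .
$$
Comparing $g_n$ with the multiples of any $g\in\Sigma_{i(n)}$ gives $|\langle e_n,g\rangle|\le\|g_n\|\,\|g\|$.

Put $\delta_n=\|g_n\|+\dots+\|g_{n+d-1}\|$. Then $\sum\delta_n^2<\infty$, so $\liminf\sqrt n\,\delta_n=0$. Every index $i$ equals $i(j)$ for some $j$ with $n\le j<n+d$, and $e_n=e_j+g_n+\dots+g_{j-1}$. Therefore
$$
|\langle e_n,g\rangle|\le\delta_n\|g\|\qquad\text{for all }g\in\Sigma_1\cup\dots\cup\Sigma_d .
$$

Every nonconstant product of Fourier basis functions lies in some $\Sigma_i$. So, given $\varepsilon>0$, there are $h_1,\dots,h_m\in\bigcup_i\Sigma_i$ with $\|e_0-\sum_jh_j\|\le\varepsilon$. Since $e_n=e_0-\sum_{k<n}g_k$,
$$
\|e_n\|^2\le\varepsilon\|e_n\|+\delta_n\Big(\sum_j\|h_j\|+\sum_{k<n}\|g_k\|\Big)
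\le\varepsilon\|e_0\|+\delta_n\Big(\sum_j\|h_j\|+\sqrt n\,\|e_0\|\Big).
$$
The sequence $\|e_n\|$ is nonincreasing, so taking the lower limit gives $\lim\|e_n\|^2\le\varepsilon\|e_0\|$. As $\varepsilon$ is arbitrary, $e_n\to0$. ∎

## References

[AM] C. Andrieu and É. Moulines, On the ergodicity properties of some adaptive MCMC algorithms, *Ann. Appl. Probab.* 16 (2006), 1462–1505.

[BB] M. Benaïm and C.-E. Bréhier, Convergence analysis of adaptive biasing potential methods for diffusion processes, *Commun. Math. Sci.* 17 (2019), 81–130. Announced in *C. R. Math. Acad. Sci. Paris* 354 (2016), 842–846.

[BBM] M. Benaïm, C.-E. Bréhier and P. Monmarché, Analysis of an adaptive biasing force method based on self-interacting dynamics, *Electron. J. Probab.* 25 (2020); arXiv:1910.04428.

[BLR] M. Benaïm, M. Ledoux and O. Raimond, Self-interacting diffusions, *Probab. Theory Related Fields* 122 (2002), 1–41.

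[CEL] E. Cancès, V. Ehrlacher and T. Lelièvre, Convergence of a greedy algorithm for high-dimensional convex nonlinear problems, *Math. Models Methods Appl. Sci.* 21 (2011), 2433–2467.

[ELM] V. Ehrlacher, T. Lelièvre and P. Monmarché, Adaptive force biasing algorithms: new convergence results and tensor approximations of the bias, *Ann. Appl. Probab.* 32 (2022), 3850–3888; arXiv:2007.09941.

[IL] H. Ishii and P.-L. Lions, Viscosity solutions of fully nonlinear second-order elliptic partial differential equations, *J. Differential Equations* 83 (1990), 26–78.

[J] L. K. Jones, On a conjecture of Huber concerning the convergence of projection pursuit regression, *Ann. Statist.* 15 (1987), 880–882.

[LV] P. Laitinen and M. Vihola, An invitation to adaptive Markov chain Monte Carlo convergence theory, arXiv:2408.14903.

[Me] N. G. Meyers, An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations, *Ann. Scuola Norm. Sup. Pisa* 17 (1963), 189–206.

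[MS] H. Moulinec and P. Suquet, A numerical method for computing the overall response of nonlinear composites with complex microstructure, *Comput. Methods Appl. Mech. Engrg.* 157 (1998), 69–94.

[PP] A. Porretta and E. Priola, Global Lipschitz regularizing effects for linear and nonlinear parabolic equations, *J. Math. Pures Appl.* 100 (2013), 633–686; arXiv:1111.1748.

[RR] G. O. Roberts and J. S. Rosenthal, Coupling and ergodicity of adaptive Markov chain Monte Carlo algorithms, *J. Appl. Probab.* 44 (2007), 458–475.
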